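\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newtheorem{thmI}{Theorem}
\newtheorem{corI}{Corollary}
\newtheorem{conjI}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\oCH}{\overline{\mathrm{CH}}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sN}{\mathscr{N}}
\renewcommand{\bar}{\overline}

\begin{document}

\title{The Section Property on powers and the splitting of the motive}
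\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Vial conjectured that the Chow ring of a holomorphic symplectic variety contains a copy of its numerical Chow ring that includes the Chern classes. They gave a motivic condition $(\star)$ that is sufficient for this Section Property. We prove a converse: a variety with motive of abelian type satisfies $(\star)$ if and only if all its powers have the Section Property. No compatibility between the sections is required. Hence their Distinguished Marking Conjecture is equivalent to their Section Property Conjecture together with abelianity of the motive. The theorem extends to finite-dimensional motives under the Lefschetz standard conjecture. For an arbitrary projective K3 surface $S$, we show that $S^{[2]}\times S^{47}$ has the Section Property if and only if $S$ has finite-dimensional motive, and that all products of Hilbert schemes of $S$ then have it.
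\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective complex variety, $\CH(X)$ its rational Chow ring, and $\oCH(X)$ the quotient by numerical equivalence. A \emph{section} for $X$ is a homomorphism of graded $\Q$-algebras $s:\oCH(X)\to\CH(X)$ that is right inverse to the projection. The variety has the \emph{Section Property} if it has a section whose image contains its Chern classes. The purpose of this paper is to determine what this property says about the motive of $X$.

\subsection{Motivation: two forms of the splitting principle}
O'Sullivan \cite{OS} proved that abelian varieties have the Section Property. Guided by Beauville's splitting principle \cite{Be}, Fu and Vial proposed the following.

\begin{conjI}[Section Property \cite{FV}]\label{C1}
Every smooth projective holomorphic symplectic variety has the Section Property.
\end{conjI}

They prove their cases of this conjecture through a condition $(\star)$ on varieties with motive of abelian type. It says that the Chow motive $\h(X)$, with its product and its Chern classes, is the canonical lift of the numerical motive; see Definition \ref{def:split} and Lemma \ref{lem:split}.

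\begin{conjI}[Distinguished Marking \cite{FV}]\label{C2}
Every smooth projective holomorphic symplectic variety has motive of abelian type and satisfies $(\star)$.
\end{conjI}

The second conjecture looks much stronger than the first, even for motives of abelian type. Condition $(\star)$ gives sections on all powers of $X$ that contain the diagonals and commute with pull-backs, push-forwards and permutations. It also gives a multiplicative Chow--K\"unneth decomposition, as conjectured by Shen and Vial \cite{SV}. Conjecture \ref{C1} only gives an unrelated section on each power. Such a section is not required to send the class of a diagonal to the diagonal, or a class pulled back from one factor to a cycle pulled back from that factor.

\subsection{The condition $(\star)$ is necessary}
Our main result is that the unrelated sections suffice. We call a variety with finite-dimensional motive \emph{split} if it satisfies the natural extension of $(\star)$ to such varieties (Definition \ref{def:split}).

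\begin{thmI}\label{T1}
Let $X$ be a smooth projective variety with finite-dimensional motive that satisfies the Lefschetz standard conjecture. The following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is split;
\item every power of $X$ has the Section Property;
\item infinitely many powers of $X$ have the Section Property.
\end{enumerate}
When they hold, $X$ has a multiplicative Chow--K\"unneth decomposition with Chern classes in $\CH(X)_{(0)}$.

If $X$ has motive of abelian type, then the two hypotheses are automatic, and (i)--(iii) are also equivalent to each of the following:
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item $X$ satisfies $(\star)$;
\item the product of $X$ with every abelian variety has the Section Property.
\end{enumerate}
\end{thmI}

Powers of holomorphic symplectic varieties are holomorphic symplectic, so we obtain:

\begin{corI}\label{Cor1}
Conjecture \ref{C2} holds if and only if Conjecture \ref{C1} holds and all smooth projective holomorphic symplectic varieties have motive of abelian type. Conjecture \ref{C1} implies the conjecture of Shen and Vial for every holomorphic symplectic variety that satisfies the hypotheses of Theorem \ref{T1}.
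\end{corI}

\subsection{K3 surfaces}
The introduction of \cite{FV} ends with three open problems on a K3 surface $S$: whether $S$ satisfies $(\star)$, whether its Hilbert schemes have the Section Property, and whether its motive is of abelian type. The next theorem relates them. It makes no assumption on the motive of $S$.

\begin{thmI}\label{T2}
For a projective K3 surface $S$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\h(S)$ is finite-dimensional;
\item every product $S^{[n_1]}\times\cdots\times S^{[n_k]}$ has the Section Property;
\item $S^{[2]}\times S^{47}$ has the Section Property.
\end{enumerate}
Moreover, $S$ satisfies $(\star)$ if and only if its motive is of abelian type, and then all these products satisfy $(\star)$.
\end{thmI}

Thus Conjecture \ref{C1} implies the Kimura--O'Sullivan conjecture for all K3 surfaces. In the other direction, both conjectures hold for the Hilbert schemes of the K3 surfaces of Picard number $16$ whose motives were shown to be abelian by Floccari and Fu \cite{FF}.

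These results fall short of the conjectures themselves. We do not prove either of them for the general member of any deformation type of dimension at least four.

\subsection{Method and earlier work}
Andr\'e--Kahn \cite{AK} and O'Sullivan \cite{OS05,OS} obtain sections of Chow rings from tensor functors, and the implication (i)$\Rightarrow$(ii) of Theorem \ref{T1} is essentially in \cite[\S6.3]{OS} and \cite{FV}. We go the other way. A section for $X\times Y^m$ preserves the weight filtration of a Lefschetz operator on each factor $Y$. Its leading terms commute with push-forward along these factors, and so they define a tensor functor on tensors of size small compared with $m$. Letting $m$ tend to infinity and applying the uniqueness theorem of Andr\'e--Kahn, we trivialize the algebra $\h(X)$.

The closest precedent for Theorem \ref{T2} is the theorem of Yin \cite{Yin} that finite-dimensionality of $\h(S)$ is equivalent to Voisin's conjecture \cite{V08} on the tautological rings of the powers of $S$. Our implication (i)$\Rightarrow$(ii) is an easy extension of \cite{FV}. The new point is (iii)$\Rightarrow$(i), where the section is not assumed to contain the diagonals.

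\medskip
\noindent\textbf{Conventions and Notations.}
Varieties are smooth, projective, connected and defined over $\mathbb{C}$. Chow groups and motives have rational coefficients, and $\h$ is contravariant. For a motive $M$ we put $\CH^i(M)=\Hom(\one(-i),M)$. A bar denotes reduction modulo numerical equivalence. Sections are graded, as in \cite[Proposition 3.12]{FV}. Tensor categories and tensor functors are $\Q$-linear and symmetric. We write $\int_j$ for push-forward along the $j$-th factor of a product, and we omit pull-backs along projections.

\section{Split motives}

\subsection{Kimura categories}
An object of a tensor category is \emph{finite-dimensional} if it is a sum $M_+\oplus M_-$ with $\bigwedge^nM_+=0=\Sym^nM_-$ for some $n$. A \emph{Kimura category} is an essentially small, rigid, pseudo-abelian tensor category with $\End(\one)=\Q$ in which every object is finite-dimensional. For such a category $\sC$, let $\sN$ be the ideal of morphisms $f$ with $\operatorname{tr}(fg)=0$ for all $g$, and put $\bar\sC=\sC/\sN$.

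\begin{thm}[{\cite{Ki}; \cite[9.1.14, 9.2.2, 13.2.1, 15.2.1]{AK}; see also \cite{OS05}}]\label{thm:AK}
Let $\sC$ be a Kimura category.
\begin{enumerate}[(i)]
\item The category $\bar\sC$ is abelian semisimple, and the ideals $\sN(M,M)$ are nilpotent.
\item The projection $\sC\to\bar\sC$ has a right inverse $T$ that is a tensor functor. Any two such right inverses are related by a tensor isomorphism lying above the identity.
\end{enumerate}
\end{thm}

By (i), idempotents lift from $\bar\sC$ to $\sC$. Also, a morphism of $\sC$ is an isomorphism (resp.\ a split epimorphism) as soon as its reduction is one.

If $\h(Y)$ is finite-dimensional, we write $\langle Y\rangle$ for the full subcategory of Chow motives formed by the direct summands of finite sums of motives $\h(Y^p)(a)$. It is a Kimura category, and its ideal $\sN$ is numerical equivalence.

\subsection{Definition and basic properties}

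\begin{defn}\label{def:split}
Let $X$ have finite-dimensional motive, and let $T$ be as in Theorem \ref{thm:AK} for $\langle X\rangle$. We say that $X$ is \emph{weakly split} if there is an isomorphism of algebra objects
\[
\alpha:T(\bar\h(X))\longrightarrow\h(X).
\]
We say that $X$ is \emph{split} if $\alpha$ can be chosen so that the Chern classes of $X$ lie in $\alpha(T(\oCH(X)))$.
\end{defn}

By Theorem \ref{thm:AK}(ii), this does not depend on $T$, and $\langle X\rangle$ may be replaced by any larger full Kimura subcategory of motives. Replacing $\alpha$ by $\alpha\circ T(\bar\alpha)^{-1}$, we may always assume that $\bar\alpha=\id$.

\begin{lem}\label{lem:split}
\begin{enumerate}[(i)]
\item A split variety has the Section Property, and products of split varieties are split.
\item A split variety with algebraic K\"unneth projectors has a multiplicative Chow--K\"unneth decomposition with Chern classes in $\CH(X)_{(0)}$.
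\item A variety with motive of abelian type is split (resp.\ weakly split) if and only if it satisfies the condition $(\star)$ (resp.\ $(\star_{\mathrm{Mult}})$) of \cite{FV}.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), the map $c\mapsto\alpha\circ T(c)$ is a section. For products, take the tensor product of the isomorphisms $\alpha$ and use the Whitney formula.

For (ii), let $\pi^i$ be the K\"unneth projectors and put $p^i=\alpha T(\bar\pi^i)\alpha^{-1}$. Modulo homological equivalence, $p^i$ and the central element $\pi^i$ are commuting idempotents with nilpotent difference, so they are equal. The required identities for the product and the Chern classes hold numerically, and $T$ preserves them.

Part (iii) is O'Sullivan's reformulation of $(\star)$, recorded in \cite[Remark 3.11]{FV}.
\end{proof}

\section{The Lefschetz filtration}\label{S:fil}

In this section $Y$ is a variety of dimension $d\geq1$ with finite-dimensional motive that satisfies the Lefschetz standard conjecture, and $X$ is any variety. We fix $m\geq3$ and a section $s$ for
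\[
Z=X\times Y_1\times\cdots\times Y_m,\qquad Y_j=Y.
\]

Let $\ell$ be an ample class on $Y$. The Lefschetz decomposition of $H^*(Y)$ is algebraic \cite{Kl}, so there are objects $P^0=\one,P^1,\dots,P^d$ of $\langle Y\rangle$ with
\[
\bar\h(Y)=\bigoplus_{k=0}^d\ \bigoplus_{r=0}^{d-k}\bar\ell^{\,r}\,\bar{P^k},\qquad \bar\ell^{\,d-k+1}\,\bar{P^k}=0.
\]
Put $E=\bigoplus_{k,r}P^k(-r)$, with the same range of indices. Let $E^n$ be the sum of the terms with $k+2r=n$, and let $F^n=\bigoplus_{n'\geq n}E^{n'}$. We identify $\bar E$ with the graded algebra $\bar\h(Y)$.

\subsection{A section preserves the filtration}
Let $\bar\ell_j$ be the numerical class of $\ell$ on the factor $Y_j$, and put $\ell_j=s(\bar\ell_j)$.

\begin{lem}\label{lem:div}
The class $\ell_j$ is pulled back from $Y_j$.
\end{lem}

\begin{proof}
The numerically trivial elements of $\CH^1(Z)$ form $\operatorname{Pic}^0(Z)_\Q$, which is the sum of the corresponding groups for the factors. So $\ell_j=\lambda+\mu$, where $\lambda$ comes from $Y_j$ and is numerically equivalent to $\ell$, and $\mu$ comes from the other factors. Since $\bar\ell_j^{\,d+1}=0$, we have
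\[
0=\int_j(\lambda+\mu)^{d+1}=(d+1)\deg(\ell^d)\,\mu.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:jordan}
For each $j$ there is an isomorphism $E\simeq\h(Y_j)$ that is numerically the identity and under which multiplication by $\ell_j$ is the standard shift. That is, it maps $P^k(-r)$ identically to $P^k(-r-1)$ for $r<d-k$, and it kills $P^k(-(d-k))$.
\end{lem}

\begin{proof}
Choose $i\neq j$. Let $\bar\kappa\in\oCH^d(Y_i\times Y_j)$ be the projector onto $\bar{P^k}$, viewed as a correspondence from $Y_i$ to $Y_j$. Restrict $s(\bar\kappa)$ to $Y_i\times Y_j$ by choosing a point in each other factor. This gives a correspondence $\kappa$ that lifts $\bar\kappa$ and satisfies $\ell_j^{d-k+1}\kappa=0$.

Compose $\kappa$ with any lift $P^k\to\h(Y_i)$ of the numerical inclusion. We get a lift $\iota_k:P^k\to\h(Y_j)$ of the inclusion that is killed by $\ell_j^{d-k+1}$. The morphism $\bigoplus_{k,r}\ell_j^r\iota_k$ is numerically the identity, so it is an isomorphism by Theorem \ref{thm:AK}(i).
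\end{proof}

From now on we identify $\h(Y_j)$ with $E$ in this way. Then $\CH(Z)$ and $\oCH(Z)$ are graded, as vector spaces, by the \emph{multidegree} $(n_1,\dots,n_m)$.

For a vector space $W$ with an endomorphism $L$ such that $L^{d+1}=0$, put
\[
\Fil^nW=\sum_{\substack{0\leq k\leq d,\ r\geq0\\ k+2r\geq n}}L^r(\ker L^{d-k+1}).
\]
Up to indexing, this is the weight filtration of $L$. It is preserved by every linear map that commutes with $L$. On a Jordan block of length $d-k+1$ with generator $x$, the space $\Fil^n$ is spanned by the $L^rx$ with $k+2r\geq n$.

Take for $L$ multiplication by $\ell_j$ on $\CH(Z)$, and by $\bar\ell_j$ on $\oCH(Z)$. By Lemma \ref{lem:jordan}, the resulting filtration $\Fil^n_j$ is, in both cases, the sum of the components with $n_j\geq n$. Since $s(\bar\ell_ja)=\ell_js(a)$, we conclude that
\begin{equation}\label{eq:fil}
s\bigl(\Fil_j^n\oCH(Z)\bigr)\subseteq\Fil_j^n\CH(Z)\qquad\text{for all }j\text{ and }n.
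\end{equation}

\begin{lem}\label{lem:mult}
The product of $\h(Y_j)$ maps $F^a\otimes F^b$ to $F^{a+b}$.
\end{lem}

\begin{proof}
Choose $i,i'$ such that $i,i',j$ are distinct. Let $\bar\kappa\in\oCH^d(Y_i\times Y_j)$ and $\bar\kappa'\in\oCH^d(Y_{i'}\times Y_j)$ be the projectors onto $\bar{F^a}$ and $\bar{F^b}$. Let $\kappa,\kappa'$ be the restrictions of $s(\bar\kappa),s(\bar\kappa')$ to $Y_i\times Y_{i'}\times Y_j$, the other factors being fixed at a point. Put $N=\h(Y_i\times Y_{i'})$. By \eqref{eq:fil},
\[
\kappa\in\CH(N\otimes F^a),\qquad \kappa'\in\CH(N\otimes F^b),\qquad \kappa\kappa'\in\CH(N\otimes F^{a+b}).
\]
Multiplying $\kappa\otimes\kappa'$ in the factor $N$ only gives
\[
w\in\CH^{2d}(N\otimes F^a\otimes F^b)=\Hom(N,F^a\otimes F^b).
\]
Numerically, $w$ is the tensor product of the two projections. So $w$ is a split epimorphism. Its composite with the product $F^a\otimes F^b\to\h(Y_j)$ is $\kappa\kappa'$, which factors through $F^{a+b}$. The lemma follows.
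\end{proof}

\subsection{Leading terms}
Let $B_j$ be the associated graded algebra of $\h(Y_j)$ for the filtration $F$. Its underlying object is $E$, and its product consists of the components $E^a\otimes E^b\to E^{a+b}$ of the product of $\h(Y_j)$. This product may depend on $j$, but $\bar{B_j}=\bar\h(Y)$ as algebras. Define $\int_j:B_j\to\one(-d)$ to be the degree map on $E^{2d}$ and zero on the other components. Put $A=\h(X)$.

\begin{prop}\label{prop:lead}
There is an algebra homomorphism
\[
\sigma:\oCH(Z)\longrightarrow\CH(A\otimes B_1\otimes\cdots\otimes B_m)
\]
that is right inverse to reduction, preserves codimension and multidegree, and commutes with each $\int_j$. If the image of $s$ contains the Chern classes of $Z$, then $\sigma(\bar{c_i(X)})=c_i(X)$ for all $i$.
\end{prop}

\begin{proof}
Let $a$ have multidegree $\mathbf n$. By \eqref{eq:fil}, every component of $s(a)$ has multidegree at least $\mathbf n$ in each coordinate. Define $\sigma(a)$ to be the component of multidegree $\mathbf n$. By Lemma \ref{lem:mult}, $\sigma$ is multiplicative for the graded products.

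If $n_j<2d$, then $\int_ja$ and $\int_j\sigma(a)$ both vanish. Suppose $n_j=2d$, and put $o_j=\ell_j^d/\deg(\ell^d)$. Then $a=\bar o_j\int_ja$, so $\sigma(a)=o_j\,\sigma(\int_ja)$. The cycle $\sigma(\int_ja)$ has degree $0$ in the $j$-th factor. Hence $\int_j\sigma(a)=\sigma(\int_ja)$.

Finally, the projection $\h(Y_j)\to E^0=\one$ kills all cycles of positive codimension. So the component of multidegree $0$ of $c_i(Z)$ is $c_i(X)$, both in $\CH(Z)$ and in $\oCH(Z)$. Take components of multidegree $0$ in the equality $s(\bar{c_i(Z)})=c_i(Z)$. By \eqref{eq:fil}, the left side gives $\sigma(\bar{c_i(X)})$.
\end{proof}

\begin{rmk}\label{rmk:lead}
This proof uses only the conclusions of Lemmas \ref{lem:jordan} and \ref{lem:mult}. It makes no further use of finite-dimensionality.
\end{rmk}

\section{From sections to tensor functors}

This section is devoted to the following statement, from which Theorem \ref{T1} follows.

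\begin{thm}\label{thm:main}
Let $Y$ be a variety of positive dimension with finite-dimensional motive that satisfies the Lefschetz standard conjecture. Let $X$ be a variety with $\h(X)\in\langle Y\rangle$.
\begin{enumerate}[(i)]
\item If $X\times Y^m$ has a section for infinitely many $m$, then $X$ is weakly split.
\item If $X\times Y^m$ has the Section Property for infinitely many $m$, then $X$ is split.
\end{enumerate}
\end{thm}

Put $\sC=\langle Y\rangle$, $A=\h(X)$ and $H=\bar A$. All objects of $\sC$ have algebraic K\"unneth projectors, because the powers of $Y$ do. So $H$ is a graded algebra. In particular $H=\one\oplus I$, where $I$ is a nilpotent ideal. Let $\epsilon:H\to\one$ be the projection.

Let $\Mod(A)$ be the tensor category of free $A$-modules. It has the same objects as $\sC$, and
\[
\Hom_A(M,N)=\Hom_\sC(M,A\otimes N).
\]
Composition and tensor product use the product of $A$. Define $\Mod(H)$ in the same way from $\bar\sC$. Reduction gives a full tensor functor $\Mod(A)\to\Mod(H)$.

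\subsection{Tensors of bounded size}
Fix a section for $X\times Y^m$, with $m\geq3$, and let $\sigma$ be as in Proposition \ref{prop:lead}. The product of $B_j$ followed by $\int_j$ is a pairing on $B_j$. It is numerically perfect, hence perfect.

For a sequence $J$ of distinct indices in $\{1,\dots,m\}$, put $B_J=\bigotimes_{j\in J}B_j$. If $J$ and $K$ are disjoint, the pairings give
\[
\Hom_A(B_J(a),B_K(b))=\CH^{d|J|+b-a}(A\otimes B_J\otimes B_K).
\]
The right side consists of the cycles in the target of $\sigma$ of that codimension whose degree is $0$ outside $J\cup K$. So $\sigma$ induces maps
\[
\sigma_{J,K}:\Hom_H\bigl(\bar E^{\otimes|J|}(a),\bar E^{\otimes|K|}(b)\bigr)\longrightarrow\Hom_A(B_J(a),B_K(b))
\]
that are right inverse to reduction. In terms of cycles, a tensor product of morphisms is a product, and a composite is a product followed by $\int_j$ for the intermediate indices $j$. Proposition \ref{prop:lead} therefore gives
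\begin{equation}\label{eq:comp}
\begin{aligned}
\sigma_{K,L}(g)\circ\sigma_{J,K}(f)&=\sigma_{J,L}(g\circ f),\\
\sigma_{J,K}(f)\otimes\sigma_{J',K'}(f')&=\sigma_{JJ',KK'}(f\otimes f'),
\end{aligned}
\end{equation}
whenever the sequences on the left are pairwise disjoint.

For $i\neq j$ put $u_{ij}=\sigma_{i,j}(\id)\in\Hom_A(B_i,B_j)$, and put $u_{ii}=\id$.

\begin{lem}\label{lem:cocycle}
The $u_{ij}$ are isomorphisms, and $u_{jk}u_{ij}=u_{ik}$ for all $i,j,k$.
\end{lem}

\begin{proof}
The $A$-linear morphism $A\otimes B_i\to A\otimes B_j$ attached to $u_{ij}$ is numerically the identity, so it is invertible. For distinct $i,j,k$, the formula follows from \eqref{eq:comp}. It then gives $u_{ik}u_{ji}u_{ij}=u_{jk}u_{ij}=u_{ik}$, so $u_{ji}u_{ij}=\id$.
\end{proof}

Recall that $B_1$ has underlying object $E$. Put $u_J=\bigotimes_{j\in J}u_{1j}:E^{\otimes|J|}\to B_J$. Let $f:\bar E^{\otimes p}(a)\to\bar E^{\otimes q}(b)$ be a morphism of $\Mod(H)$ with $3(p+q)\leq m$. Choose disjoint sequences $J,K$ of lengths $p,q$, and set
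\[
\Phi_m(f)=u_K^{-1}\circ\sigma_{J,K}(f)\circ u_J\in\Hom_A\bigl(E^{\otimes p}(a),E^{\otimes q}(b)\bigr).
\]

\begin{lem}\label{lem:trunc}
The morphism $\Phi_m(f)$ reduces to $f$ and is independent of $J$ and $K$. The assignment $\Phi_m$ is linear. It preserves identities, composites, tensor products and symmetries, provided that $m$ is large enough in terms of the numbers of tensor factors involved.
\end{lem}

\begin{proof}
If $J'$ is disjoint from $J$ and $K$, then \eqref{eq:comp} and Lemma \ref{lem:cocycle} give
\[
\sigma_{J',K}(f)=\sigma_{J,K}(f)\circ\sigma_{J',J}(\id)=\sigma_{J,K}(f)\circ u_Ju_{J'}^{-1}.
\]
So $J$ may be replaced by $J'$, and similarly for $K$. Since $m\geq3(p+q)$, any two choices of $(J,K)$ can be compared with a third that is disjoint from both. This proves independence.

Compatibility with identities, composites and tensor products now follows from \eqref{eq:comp}, by using disjoint sequences. If $\tau$ is the symmetry of $\bar E\otimes\bar E$, then $\sigma_{(1,2),(3,4)}(\tau)$ and $\sigma_{(1,2),(4,3)}(\id)$ are given by the same cycle. So $\Phi_m(\tau)$ is the symmetry of $E\otimes E$.
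\end{proof}

\subsection{Passage to the limit}
Now let $m$ run through the infinite set in Theorem \ref{thm:main}. Choose a section for each $m$, containing the Chern classes in case (ii), and write $\sigma_m$ for its leading term. The maps $\Phi_m$ need not be compatible with one another. We combine them by passing to germs at infinity.

Define a tensor category $\sD$ with the same objects as $\sC$. A morphism $M\to N$ in $\sD$ is a sequence $(f_m)$ in $\Hom_A(M,N)$, defined for large $m$, whose reduction $\bar f_m\in\Hom_H(M,N)$ does not depend on $m$. Two sequences are identified if they agree for large $m$. There are tensor functors
\[
\sC\longrightarrow\sD\xrightarrow{\ r\ }\Mod(H)\xrightarrow{\ \epsilon\ }\bar\sC,
\]
given by constant sequences, by reduction, and by the augmentation of $H$. All three are the identity on objects, and $r$ and $\epsilon$ are full. Put $\rho=\epsilon r$.

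\begin{lem}\label{lem:D}
The category $\sD$ is a Kimura category, and $\rho$ identifies $\bar\sD$ with $\bar\sC$.
\end{lem}

\begin{proof}
The objects of $\sD$ are dualizable and finite-dimensional because they come from $\sC$. Since $\Hom_A(\one,\one)=\CH^0(X)=\oCH^0(X)$, we have $\End_\sD(\one)=\Q$. The functor $\rho$ is full and preserves traces, and $\bar\sC$ has no non-zero numerically trivial morphism. So the kernel of $\rho$ is the ideal $\sN$ of $\sD$.

It remains to split idempotents. The pseudo-abelian envelope of $\sD$ is a Kimura category, so the ideals $\sN(M,M)$ of $\sD$ are nilpotent. Given an idempotent $e$ of $\sD$, lift $\rho(e)$ to an idempotent $e'$ of $\sC$. Then $e$ and $e'$ agree modulo a nilpotent ideal, so they are conjugate in $\sD$. As $e'$ splits, so does $e$.
\end{proof}

\begin{prop}\label{prop:functor}
There is a tensor functor $\Phi:\Mod(H)\to\sD$ with $r\Phi=\id$, such that $\Phi(c)=(\sigma_m(c))_m$ for all $c\in\oCH^i(X)=\Hom_H(\one(-i),\one)$.
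\end{prop}

\begin{proof}
By Lemma \ref{lem:trunc}, the rule $f\mapsto(\Phi_m(f))_m$ defines such a functor on the full subcategory of the objects $\bar E^{\otimes p}(a)$. Every object of $\Mod(H)$ is a direct summand of a finite sum of these, and $\sD$ is pseudo-abelian. So the functor extends to a tensor functor $\Phi$ on $\Mod(H)$, with a tensor isomorphism $r\Phi\simeq\id$.

The functor $r$ is full, and it reflects isomorphisms by Lemma \ref{lem:D}. We may therefore lift the isomorphisms $r\Phi(M)\simeq M$ to $\sD$, using the identity on the objects $\bar E^{\otimes p}(a)$. Transporting $\Phi$ along these lifts gives $r\Phi=\id$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{T1}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\nu:\bar\sC\to\Mod(H)$ be the functor induced by the unit of $H$. Let $T:\bar\sC\to\sC$ be as in Theorem \ref{thm:AK}, and regard it also as a functor to $\sD$. Both $T$ and $\Phi\nu$ are right inverse to $\rho$. By Lemma \ref{lem:D} and Theorem \ref{thm:AK}(ii), there is a tensor isomorphism
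\[
\theta:T\longrightarrow\Phi\nu\qquad\text{with }\rho(\theta)=\id.
\]
Let $\mathrm{ev}\in\Hom_H(H,\one)=\Hom_{\bar\sC}(H,H)$ correspond to the identity of $H$. It is a morphism of algebra objects $\nu(H)\to\one$. Therefore
\[
\alpha=\Phi(\mathrm{ev})\circ\theta_H:T(H)\longrightarrow\one
\]
is a morphism of algebra objects in $\sD$. This means that $\alpha$ is represented by morphisms $\alpha_m:T(H)\to A$ of $\sC$ which, for large $m$, are algebra homomorphisms.

We show that they are isomorphisms. Their common reduction $\bar\alpha:H\to H$ is the composite of $r(\theta_H):H\to H\otimes H$ with the product of $H$. By naturality, the restriction of $r(\theta_H)$ to $I$ is
\[
r(\theta_I):I\longrightarrow H\otimes I=I\oplus(I\otimes I),
\]
and its first component is $\rho(\theta_I)=\id$. Hence $\bar\alpha-\id$ maps $I$ into $I^2$. Since $\bar\alpha$ is an algebra endomorphism and $I$ is nilpotent, $\bar\alpha$ is unipotent. So $\alpha_m$ is an isomorphism, which proves (i).

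Now let $c\in\oCH^i(X)=\Hom_{\bar\sC}(\one(-i),H)$. The automorphism $\theta_{\one(-i)}$ is a scalar $t_i\in\Q^\times$. By naturality of $\theta$,
\[
\alpha\circ T(c)=\Phi(\mathrm{ev})\circ\Phi\nu(c)\circ\theta_{\one(-i)}=t_i\,(\sigma_m(c))_m.
\]
In case (ii), Proposition \ref{prop:lead} gives $\sigma_m(\bar{c_i(X)})=c_i(X)$. So for large $m$, all the finitely many Chern classes of $X$ lie in $\alpha_m(T(\oCH(X)))$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $\dim X>0$. Lemma \ref{lem:split} gives (i)$\Rightarrow$(ii) and the statement on Chow--K\"unneth decompositions. The implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) is Theorem \ref{thm:main} with $Y=X$.

Suppose that $X$ has motive of abelian type. Then $\h(X)\in\langle Y\rangle$ for some abelian variety $Y$ of positive dimension. The motive of $Y$ is finite-dimensional \cite{Ki}, and $Y$ satisfies the Lefschetz standard conjecture \cite{Kl}. Both properties pass to $X$, the second by \cite[Lemma 4.2]{Ar}. The equivalence (i)$\Leftrightarrow$(iv) is Lemma \ref{lem:split}(iii). Abelian varieties satisfy $(\star)$ by \cite[Lemma 5.1]{FV}, so (i) implies (v). Finally, (v) implies (i) by Theorem \ref{thm:main} applied to this $Y$.
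\end{proof}

\section{K3 surfaces and their Hilbert schemes}

Let $S$ be a projective K3 surface and $o$ its Beauville--Voisin class. Let $\{D_k\}$ be an orthogonal basis of $\CH^1(S)$. The transcendental motive $V$ of $S$ is cut out by
\[
v=\Delta_S-o\times S-S\times o-\sum_k\frac{D_k\times D_k}{\deg D_k^2}.
\]
We have $\h(S)=\one\oplus\h^2(S)\oplus\one(-2)$ and $\h^2(S)=V\oplus\bigoplus_k\one(-1)$. There is no non-zero morphism between $V$ and $\one(-1)$ in either direction.

We use two facts from \cite{BV}. First, $c_2(S)=24\,o$. Second, the decomposition of the small diagonal says that $\h(S)$ is a graded algebra. Its product is determined by the intersection form on $\CH^1(S)$ and a perfect symmetric pairing $q:V\otimes V\to\one(-2)$.

\subsection{Finite-dimensionality implies splitting}

\begin{prop}\label{prop:K3split}
If $\h(S)$ is finite-dimensional, then $S^{[n]}$ is split for every $n\geq1$.
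\end{prop}

\begin{proof}
The forms $q$ and $T(\bar q)$ on $V$ have the same reduction. So $T(\bar q)=q\circ(a\otimes\id)$, where $a$ is unipotent and self-adjoint for $q$. The binomial series gives a square root $b$ of $a$ that is a polynomial in $a$. Then $b$ is an isometry from $T(\bar q)$ to $q$. Extending $b$ by the identity on the Tate summands shows that $S$ is split.

For $S^{[n]}$ we follow \cite[\S5.5]{FV}. By de Cataldo and Migliorini, $\h(S^{[n]})$ is a sum of Tate twists of motives $\h(S^k)^G$, where $G$ is a group of permutations. In these terms, the product and the Chern classes of $S^{[n]}$ are given by polynomials in the diagonals and the classes $c_2(S)$ on powers of $S$; see \cite[\S5.5.2]{FV} and \cite{Vi}. Since $S$ is split, all these cycles and permutations lie in the image of $T$ once $\h(S)$ is identified with $T(\bar\h(S))$. So $S^{[n]}$ is split.
\end{proof}

\subsection{The motive of the Hilbert square}
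From now on we make no assumption on $\h(S)$. Put $X=S^{[2]}$ and $A=\h(X)$. We compute on the blow-up $\tilde X$ of $S\times S$ along the diagonal, which is a double cover of $X$. Let $e$ be the class of the exceptional divisor, and let a subscript $1$ or $2$ denote pull-back from a factor of $S\times S$. Then
\[
A=\Sym^2\h(S)\ \oplus\ e\cdot\h(S).
\]
Since $c_1(S)=0$, the product rules for a blow-up read
\[
x\cdot(ey)=e\,(x|_{\Delta_S}\cdot y),\qquad (ey)\cdot(ey')=-\Delta_*(yy').
\]
So $A=\bigoplus_{i=0}^4A^{2i}$ is a graded algebra, with $e$ in degree $2$. Here $A^0=\one$, and $A^2$ is the sum of copies of $\one(-1)$ and of the image of
\[
\iota:V\longrightarrow A,\qquad x\longmapsto x_1+x_2.
\]
Regard $v$ as an element of $\CH^2(V\otimes V)$. Let $Q\in\CH^2(X)$ be its image under $\iota\otimes\iota$ followed by the product.

\begin{lem}\label{lem:Q}
The cycle $Q$ lies in the subalgebra of $\CH(X)$ generated by the divisors and $c_2(X)$. Its component in $\Sym^2V\subset A^4$ is $2v$.
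\end{lem}

\begin{proof}
Put $w=o_1+o_2$. Since $v|_{\Delta_S}$ is a multiple of $o$, we have $Q\in2v+\Q w$. This gives the second assertion.

The pull-backs of $\Omega_X$ and $\Omega_{S\times S}$ are subsheaves of $\Omega_{\tilde X}$. The quotients are line bundles on the exceptional divisor, with first Chern classes $-e$ and $2e$ respectively. Comparing Chern characters gives
\[
c_2(X)=24w-3e^2.
\]
So $w$ lies in the subalgebra. So do $\Delta_S=-e^2$ and $2D\times D=(D_1+D_2)^2-\deg(D^2)\,w$, for every divisor $D$ on $S$. Hence $v$ and $Q$ lie in it.
\end{proof}

\subsection{The Section Property implies finite-dimensionality}

\begin{prop}\label{prop:K3fd}
If $S^{[2]}\times S^{47}$ has the Section Property, then $\bigwedge^{43}V=0$.
\end{prop}

\begin{proof}
We apply Section \ref{S:fil} with $Y=S$ and $m=47$. Numerical and rational equivalence agree for divisors on $X\times S^{47}$, so $\ell_j$ is the pull-back of $\ell$. The conclusions of Lemmas \ref{lem:jordan} and \ref{lem:mult} hold for the grading of $\h(S)$ recalled above, and $B_j=\h(S)$. By Remark \ref{rmk:lead}, we obtain a homomorphism $\sigma$ as in Proposition \ref{prop:lead}. It sends the numerical classes of the divisors of $X$ and of $c_2(X)$ to these same cycles. By Lemma \ref{lem:Q},
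\begin{equation}\label{eq:Q}
\sigma(\bar Q)=Q.
\end{equation}

\emph{Step 1: endomorphisms of bounded rank.}
For $i\neq j$, let $v_{ij}$ be the pull-back of $v$ from $S_i\times S_j$. Apply the algebra homomorphism $A\to A^0=\one$ to $\sigma(\bar v_{ij})$. The result is a morphism $\h^2(S_i)\to\h^2(S_j)$ that is numerically equal to $v$. It has no component between $V$ and the Tate summands, and its component on the Tate summands is detected numerically. So it is an element $u_{ij}\in\End(V)$. From $\int_j\bar v_{ij}\bar v_{jk}=\bar v_{ik}$ we get
\begin{equation}\label{eq:u}
u_{jk}u_{ij}=u_{ik}\qquad\text{for distinct }i,j,k.
\end{equation}
Unlike in Lemma \ref{lem:cocycle}, we do not know that the $u_{ij}$ are invertible.

Put $N=22$ and $(a,b,c)=(45,46,47)$. The cohomology of $V$ has dimension less than $N$, so
\[
\sum_{\tau\in\mathfrak S_N}\sgn(\tau)\prod_{i=1}^N\bar v_{i,N+\tau(i)}=0.
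\]
The same relation therefore holds for the $u_{i,N+\tau(i)}$. Substitute $u_{i,N+j}=u_{c,N+j}u_{ic}$, and write $\mathrm{Alt}=\sum_\tau\sgn(\tau)\tau\in\End(V^{\otimes N})$. The relation becomes
\[
\Bigl(\bigotimes_{j=1}^Nu_{c,N+j}\Bigr)\circ\mathrm{Alt}\circ\Bigl(\bigotimes_{i=1}^Nu_{ic}\Bigr)=0.
\]
Compose on the left with $\bigotimes_ju_{N+j,b}$ and on the right with $\bigotimes_iu_{ai}$. By \eqref{eq:u}, this gives $u_{cb}^{\otimes N}\circ\mathrm{Alt}\circ u_{ac}^{\otimes N}=0$. Thus
\begin{equation}\label{eq:rank}
\textstyle\bigwedge^Nu_{ab}=0.
\end{equation}

\emph{Step 2: recovering the identity of $V$.}
For $i=a,b$, let $\gamma_i\in\CH^2(X\times S_i)$ be the cycle of $\iota\circ v$. Put $\varphi_i=\sigma(\bar\gamma_i)$, which is a morphism $\h^2(S_i)\to A$.

Let $D$ be an ample divisor on $X$. We have $\bar D^4\bar\gamma_i=0$ for reasons of cohomological degree, so $D^4\varphi_i=0$. Multiplication by $D^4$ kills $A^{>0}$ and maps $A^0$ isomorphically to $A^8(4)$. So $\varphi_i$ has no component in $A^0$. On $V$, its component in $A^2$ has the form $\iota\circ g_i$ with $g_i\in\End(V)$, because $\Hom(V,\one(-1))=0$.

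By definition $Q=\int_a\int_b\gamma_a\gamma_bv_{ab}$. Reduce this identity, apply $\sigma$ and use \eqref{eq:Q}:
\[
Q=\int_a\int_b\varphi_a\,\varphi_b\,\sigma(\bar v_{ab}).
\]
Only the components of $\varphi_a$ and $\varphi_b$ in $A^2$, and the component $u_{ab}$ of $\sigma(\bar v_{ab})$ in $A^0$, contribute to $A^4$. Projecting to $\Sym^2V$ and using Lemma \ref{lem:Q}, we find
\[
2\id_V=f+{}^tf,\qquad\text{where }f=g_b\circ u_{ab}\circ{}^tg_a.
\]
By \eqref{eq:rank}, $\bigwedge^Nf=0$ and $\bigwedge^N({}^tf)=0$. Every term in the expansion of $(f+{}^tf)^{\otimes(2N-1)}$ has at least $N$ factors equal to $f$ or at least $N$ factors equal to ${}^tf$. So every term is killed by antisymmetrization. Hence the identity of $\bigwedge^{2N-1}V$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Proposition \ref{prop:K3split} and Lemma \ref{lem:split}(i) give (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is trivial, and Proposition \ref{prop:K3fd} gives (iii)$\Rightarrow$(i).

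If $\h(S)$ is of abelian type, then it is finite-dimensional, and the products of Hilbert schemes of $S$ have motive of abelian type. They satisfy $(\star)$ by Proposition \ref{prop:K3split} and Lemma \ref{lem:split}. The converse is part of the definition of $(\star)$.
\end{proof}

\section{Varieties whose large powers have no section}

Theorem \ref{thm:main} turns every obstruction to $(\star_{\mathrm{Mult}})$ into an obstruction to the existence of a section, with no condition on Chern classes.

\begin{prop}
Let $C$ be a curve whose Ceresa cycle is non-zero modulo algebraic equivalence, for example a very general curve of genus at least $3$. Let $J$ be its Jacobian. Then for all large $m$, neither $C^m$ nor $C\times J^m$ has a section.
\end{prop}

\begin{proof}
By \cite[Propositions 6.1 and 7.1]{FV}, the curve $C$ does not satisfy $(\star_{\mathrm{Mult}})$. So it is not weakly split. Apply Theorem \ref{thm:main}(i) with $X=C$, first with $Y=C$ and then with $Y=J$.
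\end{proof}

Both $C$ and $J^m$ have the Section Property. So the property is not preserved by products, even with abelian varieties. By Theorem \ref{T1}, among varieties with motive of abelian type, $(\star)$ is exactly the condition under which these products preserve it.

\end{document}
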